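\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\FFF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\PPP}{\mathcal P}
\newcommand{\QQQ}{\mathcal Q}
\newcommand{\AAA}{\mathcal A}
\newcommand{\EEE}{\mathcal E}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Av}{Av}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
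\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Poisson statistics for scattering phases]{Weyl's law at the scale of the mean spacing and Poisson statistics for scattering phases on ${\rm GL}(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the scattering phases attached to the Hecke--Maass cusp forms on ${\rm GL}(n)$ over $\Q$ have Poisson statistics at almost all energies. They obey an explicit Weyl law down to the scale of the mean spacing, and consecutive spacings become independent and exponentially distributed. Here the energy tends to infinity first and the number of cusp forms second. We also obtain Poisson statistics for the Laplacian perturbed by a random series of Hecke operators. All results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

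\section{Introduction}
A Weyl law describes the average density of a spectrum. For cusp forms on $\GL_n$ such a law with a remainder term was proven in~\cite{LM09}. Matz~\cite{Ma17} over imaginary quadratic fields, and Matz and Templier~\cite{MT21} over $\Q$, inserted Hecke operators into it, with an error that is polynomial in the degree of the operator. This determines the density of the joint spectrum of the Laplacian and the Hecke operators.

The next question is how the points of the spectrum are spaced, and here arithmetic spaces are expected to be exceptional. A classically chaotic system should show the level repulsion of random matrices, both in its eigenvalues and in the phases of its scattering matrix~\cite{BS90}. For arithmetic surfaces one observes instead the statistics of a Poisson process~\cite{BGGS92,BSS92}, and this is attributed to the Hecke operators, cf.~\cite{Sa95}. The known theorems, such as~\cite{LS94,Ru05}, concern windows that contain very many levels. The reason is that, for forms with spectral parameter of size $T$, the trace formula resolves the spectrum at a fixed place only to the scale $1/\log T$, while the mean spacing is a negative power of $T$.

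In this paper we prove the Poisson law, for any number of consecutive spacings, for the phases of the scattering operator of $\GL_{n+1}(\Z)$ along a maximal parabolic subgroup. The channels of this operator are the cusp forms on $\GL_n(\Z)$. We do not know of an earlier determination of the spacing distribution for spectral data of Maass forms. The scattering phase of an arithmetic surface was proposed as a model of quantum chaos in~\cite{Gu83}. For surfaces of revolution, the pair correlation of phase shifts was studied in~\cite{ZZ99}. For the different problem of the Satake parameters of one form at varying primes see~\cite{MS22}.

\subsection*{Setup}
Fix $n\geq2$. Let $\FFF$ be the set of cuspidal automorphic representations of $\GL_n(\A_\Q)$ that have trivial central character and a non-zero vector fixed by ${\rm O}(n)\prod_p\GL_n(\Z_p)$. Put $\aaa^*=\{\lambda\in\R^n\mid\sum\lambda_i=0\}$, and let $\lambda_\pi\in\aaa^*_\C/S_n$ be the infinitesimal character of $\pi_\infty$. Fix a non-empty, $S_n$-invariant, bounded open set $\Omega\subseteq i\aaa^*$ with piecewise $C^2$-boundary, and put
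\[
\FFF_T=\{\pi\in\FFF\mid\lambda_\pi\in T\Omega\},\qquad N=|\FFF_T|,\qquad d=\tfrac{n(n+1)}2-1 .
\]
Then $N\asymp T^d$. We write $\alpha_\pi(p)\in(\C^\times)^n/S_n$ for the Satake parameter of $\pi_p$. The unramified Plancherel measure of $\PGL_n(\Q_p)$, viewed as a probability measure on the conjugacy classes of $\SU(n)$, is denoted by $\mu_p$.

Let $\Lambda(s,\pi)$ be the completed standard $L$-function. By~\cite{La71}, the scattering coefficient of the spherical Eisenstein series on $\GL_{n+1}$ induced from $\pi|\det|^{it}\otimes1$ is
\[
\frac{\Lambda(it,\pi)}{\Lambda(1+it,\pi)}=e^{-i\theta_\pi(t)},\qquad\theta_\pi(t)\in\R/2\pi\Z .
\]
We call $\theta_\pi(t)$, $\pi\in\FFF_T$, the \emph{scattering phases} at the energy parameter $t>0$. The Weyl law for Hecke operators predicts their density. Let $g_p$ be independent random classes with laws $\mu_p$, and let $\rho_t$ be the law on $\R/2\pi\Z$ of
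\[
nt\log\frac{t}{2\pi e}-2\sum_p\Im\log\det\big(1-p^{-1-it}g_p\big).
\]
List the $N$ phases in cyclic order as $\theta_1,\theta_2,\ldots$, with indices modulo $N$, and define the \emph{unfolded spacings}
\[
s_j(t)=N\rho_t\big([\theta_j,\theta_{j+1}]\big).
\]
Finally, $\Av_t$ stands for the mean value $\lim_{U\to\infty}U^{-1}\int_0^U\cdots\,dt$.

\subsection*{Results}
Our main theorem is the following. The existence of the mean values is part of the assertion.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label=(\roman*)]
\item There exists $c>0$ depending only on $n$ and $\Omega$ such that for every $M\geq1$
\begin{equation}\label{eq:main:weyl}
\limsup_{T\to\infty}\ \Av_t\int_0^{2\pi}\Big|\,\#\big\{\pi\in\FFF_T\mid\theta_\pi(t)\in[x,x+\tfrac MN]\big\}-N\rho_t\big([x,x+\tfrac MN]\big)\Big|\,dx\leq c\sqrt M .
\end{equation}
\item For every $k\geq1$ and every continuous, compactly supported function $f$ on $\R_{\geq0}^k$,
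\begin{equation}\label{eq:main:poisson}
\lim_{T\to\infty}\ \Av_t\bigg|\frac1N\sum_{j=1}^Nf\big(s_j(t),\ldots,s_{j+k-1}(t)\big)-\int_{\R_{\geq0}^k}f(s)e^{-s_1-\ldots-s_k}\,ds\bigg|=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Taking $k=1$ and approximating the characteristic function of an interval, we obtain:

\begin{cor}
Let $s,\eps>0$ and let $T$ be sufficiently large. For all $t$ outside a set of upper density at most $\eps$, the proportion of unfolded spacings that are at most $s$ differs from $1-e^{-s}$ by at most $\eps$.
\end{cor}

\begin{rem}
\begin{enumerate}[label=(\roman*)]
\item In particular there is no level repulsion. For $n=2$ the theorem concerns $\GL_3(\Z)$, and the channels are the even Maass forms on the modular surface.
\item We assume neither the Ramanujan conjecture nor any hypothesis on zeros of $L$-functions.
\item The theorem does not prove the Poisson conjecture for the Laplace eigenvalues themselves, or for a single Hecke operator. It uses all Hecke operators at once. The order of the limits is also essential to the proof, and we say nothing about $t$ of the same size as $T$.
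\item We work over $\Q$. Over an imaginary quadratic field, as in~\cite{Ma17}, Galois conjugate forms have the same $L$-function, so the phases have systematic multiplicities.
\end{enumerate}
\end{rem}

\subsection*{Perturbation by Hecke operators}
Let $z=(z_p)_p$ be Haar distributed on $\TT=\prod_pS^1$, and put
\begin{equation}\label{eq:def:V}
V_\pi(z)=-\sum_p\Im\log\det\big(1-p^{-1}z_p\,\alpha_\pi(p)\big).
\end{equation}
This series converges almost surely, and its variance is bounded independently of $\pi$. It is the eigenvalue on $\pi$ of a random series $V_z$ of Hecke operators.

The next theorem is stated in a form that needs no unfolding. Let $k\geq 2$, and let $\nu_k$ be the uniform probability measure on the simplex $\Sigma_k=\{v\in\R_{\geq0}^k\mid\sum v_i=1\}$. Given $N$ points $\mathbf x$ on a circle $\R/H\Z$, list their lifts to $\R$ in non-decreasing order as $(x_j)_{j\in\Z}$. For $f\in C(\Sigma_k)$ put
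\[
G_f(\mathbf x)=\frac1N\sum_{j=1}^Nf\Big(\frac{x_{j+1}-x_j}{x_{j+k}-x_j},\ldots,\frac{x_{j+k}-x_{j+k-1}}{x_{j+k}-x_j}\Big),
\]
where a term with vanishing denominator is read as $0$. For $N$ points on $\R$ we sum over $j\leq N-k$ only. For a Poisson process of any intensity the argument of $f$ has the law $\nu_k$. We write $\|\cdot\|$ for the distance to $0$ in $\R/H\Z$, and
\[
C(\pi,\pi')=\prod_{i,j=1}^n\big(1+|\lambda_{\pi,i}-\lambda_{\pi',j}|\big)\ll T^{n^2}\qquad(\pi,\pi'\in\FFF_T).
\]

\begin{theorem}\label{thm:random}
Fix $u,\eps_0>0$. For every large $T$ let $H\geq1$ and points $\beta_\pi\in\R/H\Z$, $\pi\in\FFF_T$, be given such that for all $\pi,\pi'\in\FFF_T$
\begin{equation}\label{eq:hyp}
\|\beta_\pi-\beta_{\pi'}\|\leq T^{\eps_0}\quad\Longrightarrow\quad H\,C(\pi,\pi')^{1/4}\leq T^{d-\eps_0}.
\end{equation}
Then for every $k\geq2$ and $f\in C(\Sigma_k)$,
\[
\lim_{T\to\infty}\E\,\Big|G_f\big((\beta_\pi+uV_\pi(z))_{\pi\in\FFF_T}\big)-\int f\,d\nu_k\Big|=0 .
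\]
\end{theorem}

Condition~\eqref{eq:hyp} holds for arbitrary points $\beta_\pi$ if $H\leq T^{d-n^2/4-2\eps_0}$. Note that $d-n^2/4\geq1$.

\begin{cor}\label{cor:laplace}
Fix $u>0$, and let $\Delta\geq0$ be the Laplacian. Let $\mathbf x_T(z)$ be the spectrum, on the span of the spherical vectors in $\FFF_T$, of $\Delta+uV_z$ if $n\geq3$, and of $\sqrt\Delta+uV_z$ if $n=2$. Then $G_f(\mathbf x_T(z))\to\int f\,d\nu_k$ in probability for every $k\geq 2$ and $f\in C(\Sigma_k)$.
\end{cor}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}
For fixed $T$, the argument of Bohr and Jessen~\cite{BJ30} replaces the phases by the random points $2V_\pi(z)$. That sufficiently many independent parameters can produce a Poisson law is an idea going back to Sinai~\cite{Si91} and Major~\cite{Maj92}. In our case the coefficients of the parameters are unknown Hecke eigenvalues, their weights decay like $1/p$, and we need to resolve distances of size $1/N$.

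We condition on all $z_p$ except those with $p$ of size $P=T^\eta$, for a small $\eta>0$. The Weyl law for Hecke operators shows that the contribution of these primes is approximately Gaussian for almost all $\pi$. By a high moment of the large sieve, as in~\cite{DK00}, each form is correlated on these primes with only $T^{o(1)}$ others. For uncorrelated forms we prove a local limit theorem, and this gives the Poisson moments.

The correlated pairs cannot be ignored. If each form had a single twin with nearly the same phase, half of the spacings would collapse, and this would be invisible to both the trace formula and the large sieve. We exclude it by a mean-square version of effective multiplicity one, cf.~\cite{Br06}: the phases of two distinct forms fluctuate against each other by about $C(\pi,\pi')^{-1/4}$ at least. This is $\gg T^{-n^2/4}$, which exceeds the mean spacing $T^{-d}$ by a power of $T$. Theorem~\ref{thm:random} follows.

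It remains to identify the local density with $\rho_t$. For this we use the Weyl law for Hecke operators at all scales between $1$ and $P$.

\subsection*{Organisation of the paper}
Section~\ref{sec:notation} fixes notation and states the results that we quote. Section~\ref{sec:typical} treats the Hecke eigenvalues at primes of size $P$. We prove the local limit theorem in Section~\ref{sec:osc} and the separation estimate in Section~\ref{sec:sep}. Theorem~\ref{thm:random} and Corollary~\ref{cor:laplace} are proven in Section~\ref{sec:poisson}. We determine the local density in Section~\ref{sec:weyl} and complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:finish}.

\section{Notation}\label{sec:notation}
Implied constants may depend on $n$, $\Omega$ and any other quantity that is fixed while $T\to\infty$, unless stated otherwise. The symbol $o(1)$ refers to this limit. An estimate containing $T^\eps$ holds for every $\eps>0$.

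\subsection{Hecke eigenvalues}
Write $L(s,\pi)=\sum_ma_\pi(m)m^{-s}$ and $a_\pi(p,j)=\sum_i\alpha_{\pi,i}(p)^j$, so that $a_\pi(p,1)=a_\pi(p)$. By unitarity, $\overline{\alpha_\pi(p)}=\alpha_\pi(p)^{-1}$ as multisets. Thus $\overline{a_\pi(p)}$ is also a symmetric Laurent polynomial in $\alpha_\pi(p)$. By~\cite{LRS99},
\begin{equation}\label{eq:LRS}
|\alpha_{\pi,i}(p)|\leq p^{\vartheta},\qquad\vartheta=\tfrac12-\tfrac1{n^2+1}.
\end{equation}
The measure $\mu_p$ has density $1+O(1/p)$ with respect to the Sato--Tate measure of $\SU(n)$. Under $\mu_p$ the trace therefore has mean $O(1/p)$ and mean square $1+O(1/p)$.

We use the Weyl law for Hecke operators in the following form, see~\cite{MT21}, and~\cite{Sa87,FM21} for $n=2$.

\begin{proposition}\label{prop:weyl}
There exists $\delta_0>0$, and for every $D\geq1$ there exists $A>0$, such that the following holds. Let $p_1,\ldots,p_r$ be distinct primes with $r\leq D$. Let $\phi_1,\ldots,\phi_r$ be symmetric Laurent polynomials of degree at most $D$ with coefficients of absolute value at most $1$. Then
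\[
\frac1N\sum_{\pi\in\FFF_T}\prod_{l=1}^r\phi_l(\alpha_\pi(p_l))=\prod_{l=1}^r\int\phi_l\,d\mu_{p_l}+O_D\big((p_1\cdots p_r)^AT^{-\delta_0}\big).
\]
\end{proposition}

By~\eqref{eq:LRS}, unitarity and the Stone--Weierstrass theorem, it follows that $(\alpha_\pi(p))_{p\leq y}$ equidistributes with respect to $\prod_{p\leq y}\mu_p$ for every fixed $y$.

\subsection{Rankin--Selberg $L$-functions}
For $\pi,\pi'\in\FFF_T$ we have
\begin{equation}\label{eq:RS}
L(s,\pi\times\tilde\pi')=\sum_m\frac{a_{\pi\times\tilde\pi'}(m)}{m^s}=\exp\Big(\sum_p\sum_{j\geq1}\frac{a_\pi(p,j)\overline{a_{\pi'}(p,j)}}{jp^{js}}\Big).
\end{equation}
The coefficients satisfy $a_{\pi\times\tilde\pi}(m)\geq0$ and, by Cauchy's identity for Schur functions,
$|a_{\pi\times\tilde\pi'}(m)|^2\leq a_{\pi\times\tilde\pi}(m)\,a_{\pi'\times\tilde\pi'}(m)$.
The function $L(s,\pi\times\tilde\pi)$ has a simple pole at $s=1$, and by~\cite[Theorem~2]{Li10}
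\begin{equation}\label{eq:Li}
L(1+\eps,\pi\times\tilde\pi)\ll T^\eps .
\end{equation}
If $\pi\neq\pi'$, the product of~\eqref{eq:RS} with $\prod_{i,j}\Gamma_\R(s+\lambda_{\pi,i}-\lambda_{\pi',j})$ is entire, is bounded in vertical strips, and satisfies the usual functional equation with conductor $1$, cf.~\cite[\S5.12]{IK04}. Moving a Mellin integral to the line $\Re s=-\eps$, we get for fixed $w\in C_c^\infty(\R_{>0})$ and all $X\geq1$
\begin{equation}\label{eq:smooth}
\sum_ma_{\pi\times\tilde\pi'}(m)\,w(m/X)\ll C(\pi,\pi')^{1/2}\,T^\eps\qquad(\pi\neq\pi').
\end{equation}

The forms in $\FFF_T$ have analytic conductor $\ll T^n$. The large sieve of Thorner and Zaman~\cite[Theorem~1.1]{TZ21} therefore provides $B_0=B_0(n)$ such that for $X\geq T^{B_0}$ and all complex numbers $c_m$
\begin{equation}\label{eq:sieve}
\sum_{\pi\in\FFF_T}\Big|\sum_{m\leq X}c_ma_\pi(m)\Big|^2\ll X^{1+\eps}\sum_{m\leq X}|c_m|^2 .
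\end{equation}

\subsection{The random model}
We write $\Prob$ and $\E$ for probability and expectation on $\TT$. The term of~\eqref{eq:def:V} at $p$ is
\[
V_{\pi,p}=\Im\sum_{j\geq1}\frac{a_\pi(p,j)z_p^j}{jp^j}.
\]
These terms are independent, have mean zero, and have variance $O(p^{2\vartheta-2})$. Hence, uniformly in $\pi$ and $y\geq1$,
\begin{equation}\label{eq:tail}
\E\Big|\sum_{p>y}V_{\pi,p}\Big|^2\ll y^{2\vartheta-1}.
\end{equation}
For $z\in\TT$ let $\rho_z$ be the law modulo $2\pi$ of $-2\sum_p\Im\log\det(1-p^{-1}z_pg_p)$, with $g_p$ as in the introduction. Here each term has mean and variance $O(p^{-2})$. So the series converges in mean square, uniformly in $z$, and $z\mapsto\rho_z$ is weakly continuous. The measure $\rho_t$ is the rotation by $nt\log(t/2\pi e)$ of $\rho_{z(t)}$, where $z(t)=(p^{-it})_p$.

\section{Typical forms}\label{sec:typical}
Let $P=T^\eta$, where $0<\eta\leq1/8$ is fixed and so small that the error term in Proposition~\ref{prop:weyl} for $D=40$ is $O(P^{-5})$ whenever all $p_l\leq2P$. We are free to decrease $\eta$ later. Let $\PPP$ be the set of primes in $(P,2P]$, and put $w_p=(P/p)^2\in[\frac14,1]$ for $p\in\PPP$.

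\begin{lemma}\label{lem:moment}
Let $\phi_p(\pi,\pi')$ be $|a_\pi(p)|^l$ or $|a_\pi(p)-a_{\pi'}(p)|^l$, with $l\in\{2,4\}$. Let $\bar\phi_p$ be the mean of the same expression under $\mu_p\times\mu_p$. If $\QQQ$ is a set of $q$ primes $\leq2P$ and $v_p\in[0,1]$, then
\[
\frac1{N^2}\sum_{\pi,\pi'\in\FFF_T}\Big(\sum_{p\in\QQQ}v_p\big(\phi_p(\pi,\pi')-\bar\phi_p\big)\Big)^{10}\ll q^5 .
\]
\end{lemma}
\begin{proof}
Expand the power into $q^{10}$ terms, and apply Proposition~\ref{prop:weyl} to $\pi$ and to $\pi'$. The errors add up to $O(q^{10}P^{-5})=O(q^5)$. The main terms add up to the tenth moment of a sum of $q$ independent, bounded, centred random variables, which is $O(q^5)$.
\end{proof}

\begin{definition}
We call $\pi\in\FFF_T$ \emph{typical} if
\begin{equation}\label{eq:typical}
\Big|\sum_{p\in\PPP}w_p\big(|a_\pi(p)|^2-1\big)\Big|\leq\frac{|\PPP|}{\log T}\qquad\text{and}\qquad\sum_{p\in\PPP}|a_\pi(p)|^4\leq(n^4+1)|\PPP| .
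\end{equation}
Let $\GGG_T$ be the set of typical forms. Two distinct forms $\pi,\pi'\in\GGG_T$ are \emph{related} if
\[
\Big|\sum_{p\in\PPP}w_p\,a_\pi(p)\overline{a_{\pi'}(p)}\Big|>\frac{|\PPP|}{\log T}.
\]
A tuple of typical forms is \emph{free} if its members are distinct and pairwise unrelated.
\end{definition}

By Lemma~\ref{lem:moment} and Markov's inequality, $|\GGG_T|=(1+o(1))N$.

We shall twice use the following fact. Let $K$ be fixed, and let $y_p$, $p\in\PPP$, be complex numbers with $\sum|y_p|^2=o(|\sum y_p|^2)$. Then
\begin{equation}\label{eq:newton}
\sum_{p_1<\ldots<p_K}y_{p_1}\cdots y_{p_K}=\frac{1+o(1)}{K!}\Big(\sum_py_p\Big)^K.
\end{equation}
This follows from Newton's identities, since $|\sum y_p^j|\leq(\sum|y_p|^2)^{j/2}$ for $j\geq2$.

\begin{proposition}\label{prop:degree}
Every typical form is related to at most $O(T^\eps)$ forms.
\end{proposition}
\begin{proof}
Fix $K$ with $K\eta\geq B_0$, and let $\pi\in\GGG_T$. Put $c_m=\prod_{p|m}w_p\overline{a_\pi(p)}$ if $m$ is a product of $K$ distinct primes from $\PPP$, and $c_m=0$ otherwise. By~\eqref{eq:typical} we have $\sum|c_m|^2\ll|\PPP|^K$.

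Suppose that $\pi'$ is related to $\pi$, and put $y_p=w_p\overline{a_\pi(p)}a_{\pi'}(p)$. Then $\sum|y_p|^2\ll|\PPP|$ by~\eqref{eq:typical}, so~\eqref{eq:newton} gives $|\sum_mc_ma_{\pi'}(m)|\gg(|\PPP|/\log T)^K$. By~\eqref{eq:sieve} with $X=(2P)^K$, the number of such $\pi'$ is
\[
\ll T^\eps P^K|\PPP|^{-K}(\log T)^{2K}\ll T^\eps(\log T)^{3K}.\qedhere
\]
\end{proof}

\section{Oscillatory integrals and a local limit theorem}\label{sec:osc}
\subsection{A single prime}
We need a bound that is uniform in the Satake parameters and holds at all frequencies.

\begin{lemma}\label{lem:osc}
For every $m\geq1$ there exists $\kappa=\kappa(m)\in(0,\frac14]$ with the following property. Let $c_1,\ldots,c_m\in\R$ and $\omega_1,\ldots,\omega_m\in\C$ with $|\omega_l|\leq\frac34$. Put $h(x)=-\sum_lc_l\Im\log(1-\omega_le^{ix})$. Then
\[
\Big|\frac1{2\pi}\int_0^{2\pi}e^{ih(x)}\,dx\Big|\leq\Big(1+\sum_{j\geq1}\Big|\sum_lc_l\omega_l^j\Big|^2\Big)^{-\kappa}.
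\]
\end{lemma}
\begin{proof}
All constants in this proof depend only on $m$. Let $I$ be the left hand side, and put $Z=\max|h'|$. We may assume $Z>0$. Since $h'(x)=\Re\sum_{j\geq1}(\sum_lc_l\omega_l^j)e^{ijx}$, the sum over $j$ in the lemma is at most $2Z^2$. So it suffices to prove $I\leq(1+Z^2)^{-\kappa'}$ for some $\kappa'>0$.

We have $h'=R/D$, where $D(x)=\prod_l|1-\omega_le^{ix}|^2\asymp1$ and $R$ is a real trigonometric polynomial of degree at most $m$. Thus $\max|R|\asymp Z$, and Bernstein's inequality gives $|h''|\ll Z$.

Let $0<\tau<1$. Splitting $e^{imx}R(x)$ into at most $2m$ factors that are linear in $e^{ix}$, we see that the set where $|h'|\leq\tau Z$ has measure $\ll\tau^{1/2m}$. Its complement is a union of $O(1)$ intervals on each of which $h'$ is monotone. The first derivative test gives $I\ll\tau^{1/2m}+(\tau Z)^{-1}$, and hence $I\ll Z^{-1/(2m+1)}$. This proves the claim for $Z\geq Z_0$, where $Z_0$ is a large constant.

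Let now $Z\leq Z_0$. Near a maximum of $|h'|$ there is an interval of length $\gg1$ on which
$\frac12Z|x-y|\leq|h(x)-h(y)|\leq1$. Therefore
\[
1-I^2=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\big(1-\cos(h(x)-h(y))\big)\,dx\,dy\geq cZ^2
\]
with $c>0$. It follows that $I^2\leq e^{-cZ^2}\leq(1+Z^2)^{-c}$.
\end{proof}

By~\eqref{eq:LRS} the lemma applies to the numbers $\alpha_{\pi,i}(p)/p$. For $\pi_1,\ldots,\pi_r\in\FFF$ and $\xi\in\R^r$ we obtain, with $\kappa=\kappa(nr)$,
\begin{equation}\label{eq:char}
\Big|\E\exp\Big(i\sum_l\xi_lV_{\pi_l,p}\Big)\Big|\leq\Big(1+\sum_{j\geq1}p^{-2j}\Big|\sum_l\xi_la_{\pi_l}(p,j)\Big|^2\Big)^{-\kappa}.
\end{equation}

\subsection{The primes of size $P$}
Put
\[
Y_\pi=\sum_{p\in\PPP}V_{\pi,p},\qquad\sigma^2=\frac12\sum_{p\in\PPP}p^{-2}\asymp\frac1{P\log P},
\]
and let $g$ be the standard Gaussian density on $\R$.

\begin{proposition}\label{prop:llt}
Fix $r\geq1$. The following holds uniformly in free tuples $(\pi_1,\ldots,\pi_r)$.
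\begin{enumerate}[label=(\roman*)]
\item $\E Y_{\pi_l}^2=(1+o(1))\sigma^2$ and $\max_z|Y_{\pi_l}|=o(1)$.
\item The characteristic function $\Phi$ of $\sigma^{-1}(Y_{\pi_1},\ldots,Y_{\pi_r})$ satisfies $|\Phi(\xi)|\ll(1+|\xi|)^{-B}$ for every fixed $B$ and all large $T$.
\item This random vector has the density $g(y_1)\cdots g(y_r)+o(1)$, uniformly in $y\in\R^r$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have
\[
\E\,Y_\pi Y_{\pi'}=\frac12\Re\sum_{p\in\PPP}\sum_{j\geq1}\frac{a_\pi(p,j)\overline{a_{\pi'}(p,j)}}{j^2p^{2j}}.
\]
The terms with $j\geq2$ contribute $O(|\PPP|P^{4\vartheta-4})=o(\sigma^2)$. So for a free tuple the covariance matrix is $\sigma^2(\mathbf 1_r+o(1))$. Moreover $|V_{\pi,p}|\ll(1+|a_\pi(p)|)/P$ for $p\in\PPP$. By~\eqref{eq:typical} this gives $|Y_{\pi_l}|\ll|\PPP|/P=o(1)$, which proves~(i). It also gives $|V_{\pi_l,p}|\ll|\PPP|^{1/4}/P=o(\sigma)$. By Lindeberg's theorem, $\Phi(\xi)\to e^{-|\xi|^2/2}$ along every sequence of free tuples.

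Put $u_p=(p\sigma)^{-1}\sum_l\xi_la_{\pi_l}(p)$. Since the tuple is free,
\[
\sum_{p\in\PPP}|u_p|^2=(2+o(1))|\xi|^2,\qquad\max_{p\in\PPP}|u_p|^2=o(|\xi|^2),
\]
uniformly in $\xi$. For fixed $J$ and large $T$ we can thus split $\PPP$ into $J$ sets, on each of which $\sum|u_p|^2\geq|\xi|^2/J$. By~\eqref{eq:char},
\[
|\Phi(\xi)|\leq\prod_{p\in\PPP}(1+|u_p|^2)^{-\kappa}\leq(1+|\xi|^2/J)^{-\kappa J}.
\]
This proves~(ii). By dominated convergence $\Phi\to e^{-|\xi|^2/2}$ in $L^1(\R^r)$, and Fourier inversion gives~(iii).
\end{proof}

\section{Separation of cusp forms}\label{sec:sep}
For $\pi,\pi'\in\FFF_T$ define $\delta(\pi,\pi')\geq0$ by
\[
\delta(\pi,\pi')^2=\sum_p\sum_{j\geq1}\frac{|a_\pi(p,j)-a_{\pi'}(p,j)|^2}{p^{2j}} .
\]
It is positive for $\pi\neq\pi'$ by strong multiplicity one. Taking the product of~\eqref{eq:char} over all primes, we get with $\kappa=\kappa(2n)$
\begin{equation}\label{eq:char:pair}
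\big|\E\,e^{i\xi(V_\pi-V_{\pi'})}\big|\leq\big(1+\xi^2\delta(\pi,\pi')^2\big)^{-\kappa}\qquad(\xi\in\R).
\end{equation}

\begin{lemma}\label{lem:ball}
For $\pi\neq\pi'$, all $H,\ell>0$ and all $y\in\R/H\Z$,
\[
\Prob\big(\|y+V_\pi-V_{\pi'}\|\leq\ell\big)\ll\frac\ell H+\Big(\frac{\ell}{\delta(\pi,\pi')}\Big)^{2\kappa},
\]
with an implied constant depending only on $n$.
\end{lemma}
\begin{proof}
We may assume $\ell\leq H/8$. Majorise the arc by a multiple of the Fej\'er kernel of order $J=\lfloor H/4\ell\rfloor$. This bounds the probability by a constant times
$J^{-1}\sum_{|j|\leq J}|\E\,e^{2\pi ij(V_\pi-V_{\pi'})/H}|$.
Now use~\eqref{eq:char:pair} and $2\kappa\leq\frac12$.
\end{proof}

\begin{proposition}\label{prop:sep}
If $T$ is large, $\pi\in\GGG_T$, and $\pi'\in\FFF_T$ is different from $\pi$, then
\[
\delta(\pi,\pi')\geq C(\pi,\pi')^{-1/4}P^{-2}.
\]
\end{proposition}
\begin{proof}
Write $C=C(\pi,\pi')$ and $\delta=\delta(\pi,\pi')$, and suppose that $\delta<C^{-1/4}P^{-2}$. Choose the integer $K$ such that $X=P^K$ satisfies $C^{1/2}P\leq X<C^{1/2}P^2$. Then $1\leq K\ll1$. Let $0\leq w\leq1$ be smooth, supported in $[\frac12,2^{K+1}]$, and equal to $1$ on $[1,2^K]$.

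Keeping only products of $K$ distinct primes from $\PPP$, we get from~\eqref{eq:typical} and~\eqref{eq:newton}
\begin{equation}\label{eq:lower}
\sum_ma_{\pi\times\tilde\pi}(m)\,w(m/X)\gg|\PPP|^K\gg X(\log T)^{-K}.
\end{equation}
By~\eqref{eq:smooth}, the same sum for $\pi\times\tilde\pi'$ is $O(XP^{-1}T^\eps)$. We show that the two sums are nevertheless close.

Put $X_1=2^{K+1}X$, and consider the submultiplicative seminorm
$\|\sum c_mm^{-s}\|_*=\sum_{m\leq X_1}|c_m|/m$
on formal Dirichlet series. By~\eqref{eq:RS} and~\eqref{eq:Li},
\[
\sum_{p^j\leq X_1}\frac{|a_\pi(p,j)|^2}{jp^j}\leq\|L(s,\pi\times\tilde\pi)\|_*\ll T^\eps .
\]
We have $L(s,\pi\times\tilde\pi')=L(s,\pi\times\tilde\pi)\,e^{D(s)}$, where
\[
D(s)=\sum_{p,j}\frac{a_\pi(p,j)\big(\overline{a_{\pi'}(p,j)}-\overline{a_\pi(p,j)}\big)}{jp^{js}} .
\]
The Cauchy--Schwarz inequality gives $\|D\|_*\ll T^\eps X^{1/2}\delta\ll T^\eps P^{-1}$. Consequently
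\[
\sum_{m\leq X_1}\big|a_{\pi\times\tilde\pi'}(m)-a_{\pi\times\tilde\pi}(m)\big|\leq X_1\,\|L(s,\pi\times\tilde\pi)\|_*\big(e^{\|D\|_*}-1\big)\ll XP^{-1}T^\eps .
\]
The left hand side of~\eqref{eq:lower} is therefore $O(XP^{-1}T^\eps)$. As $P=T^\eta$, this is a contradiction for large $T$.
\end{proof}

\section{Local statistics in the random model}\label{sec:poisson}
In this section we prove Theorem~\ref{thm:random}. After dividing by $u$ and halving $\eps_0$, we may assume that $u=1$ and $H\gg1$. We take $\eta\leq\eps_0/4$. Condition~\eqref{eq:hyp} with $\pi=\pi'$ shows that $H\leq T^{d-\eps_0}$. Put
\[
x_\pi=\beta_\pi+V_\pi(z),\qquad\ell=H(\log T)^2/N=o(1).
\]

\begin{lemma}\label{lem:collision}
There exists $c_0\in(0,1]$ such that the expected number of related pairs with $\|x_\pi-x_{\pi'}\|\leq\ell$ is $O(NT^{-c_0})$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:degree} there are $O(NT^\eps)$ related pairs, so it suffices to save a fixed power of $T$ for each of them. If $\|\beta_\pi-\beta_{\pi'}\|>T^{\eps_0}$, the probability is $O(T^{-2\eps_0})$ by~\eqref{eq:tail} and Chebyshev's inequality. Otherwise Proposition~\ref{prop:sep} and~\eqref{eq:hyp} give $\ell/\delta(\pi,\pi')\ll T^{2\eta-\eps_0}(\log T)^2$, and Lemma~\ref{lem:ball} applies.
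\end{proof}

\subsection{Decomposition into cells}
Write $x_\pi=b_\pi+Y_\pi$. The family $b=(b_\pi)$ depends only on the $z_p$ with $p\notin\PPP$, so it is independent of the $Y_\pi$. Fix two large constants $R,L\geq1$.

Divide the circle into equal arcs of length between $\sigma$ and $2\sigma$, which we call \emph{blocks}. For a block $B$ let $\AAA_B$ be the set of $\pi\in\GGG_T$ for which $b_\pi$ has distance at most $R\sigma$ from $B$. Then $\sum_B|\AAA_B|\leq(2R+3)N$. We call $B$ \emph{full} if
\[
|\AAA_B|\geq n_0:=\frac{N\sigma}{H\log T}.
\]
Note that $n_0\gg T^{\eps_0/2}$. Divide each full block $B$ into $\lceil|\AAA_B|/L\rceil$ equal arcs, which we call \emph{cells}, and put $\AAA_I=\AAA_B$ for a cell $I\subseteq B$. The cells depend only on $b$. For large $T$ there are at most $10RN/L$ of them, and
\begin{equation}\label{eq:cell}
|I|\leq\frac{2L\sigma}{|\AAA_I|}\leq\frac{2L\sigma}{n_0}\leq\ell .
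\end{equation}

We \emph{retain} the point $x_\pi$ if it lies in a cell $I$ with $\pi\in\AAA_I$. There are three ways in which a point can fail to be retained.
\begin{itemize}
\item The form $\pi$ is not typical. This concerns $o(N)$ points.
\item It is typical, but $|Y_\pi|>R\sigma$. By Proposition~\ref{prop:llt}(i) the expected number of such points is at most $2N/R^2$.
\item The point lies in a block $B$ that is not full, and $\pi\in\AAA_B$. This concerns at most $n_0H/\sigma=N/\log T$ points.
\end{itemize}

Let $M_I$ be the number of retained points in the cell $I$. To each run of $k+1$ consecutive retained points within $I$ attach the value of $f$ at its normalised spacings, minus $\int f\,d\nu_k$. Let $\Psi_I$ be the sum of these numbers, so that $\Psi_I\ll M_I$. Deleting a point from a configuration changes $O(k)$ runs, and at most $k$ runs per cell begin in that cell and leave it. Hence
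\begin{equation}\label{eq:reduction}
\E\,\Big|G_f\big((x_\pi)_\pi\big)-\int f\,d\nu_k\Big|\leq\frac1N\,\E\,\Big|\sum_I\Psi_I\Big|+O\Big(\frac1{R^2}+\frac RL\Big)+o(1),
\end{equation}
where the implied constant depends only on $k$ and $f$.

\subsection{Moments}
The estimates in this subsection are uniform in $b$ and in the cells. For $\pi\in\AAA_I$ let $\sigma y(\pi,I)$ be the signed distance from $b_\pi$ to the midpoint of $I$. Then $|y(\pi,I)|\leq R+2$. Put
\[
m_I=\frac{|I|}\sigma\sum_{\pi\in\AAA_I}g\big(y(\pi,I)\big)\leq2L .
\]

\begin{lemma}\label{lem:factorial}
Fix $r\geq1$.
\begin{enumerate}[label=(\roman*)]
\item Let $I_1,\ldots,I_r$ be cells, not necessarily distinct, and let $J_l\subseteq I_l$ be arcs. Then
\[
\sum_{\substack{(\pi_1,\ldots,\pi_r)\text{ free}\\ \pi_l\in\AAA_{I_l}}}\Prob\big(x_{\pi_l}\in J_l\text{ for all }l\bigm|b\big)=\prod_{l=1}^rm_{I_l}\frac{|J_l|}{|I_l|}+o(1).
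\]
\item For every cell $I$ we have $\E(M_I^r\mid b)\ll T^\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $Y_\pi=o(1)$ and $H\gg1$, only the lift of $J_l-b_{\pi_l}$ near $0$ can contain $Y_{\pi_l}$. By~\eqref{eq:cell} we have $|I_l|=o(\sigma)$, and $g$ is bounded below on $[-R-2,R+2]$. Proposition~\ref{prop:llt}(iii) thus shows that each summand equals
\[
(1+o(1))\prod_{l=1}^r\frac{|J_l|}\sigma\,g\big(y(\pi_l,I_l)\big).
\]
Summing the product over all tuples, free or not, gives the main term. Each factor is $O(1/n_0)$. By Proposition~\ref{prop:degree}, the tuples that are not free therefore contribute $O(T^\eps/n_0)=o(1)$ to this sum.

(ii) By Proposition~\ref{prop:degree} we can colour $\GGG_T$ with $O(T^\eps)$ colours so that related forms have different colours. By~(i), the number of retained points of any one colour in $I$ has bounded factorial moments, and hence bounded moments. Now apply Minkowski's inequality.
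\end{proof}

For distinct cells $I,I'$ let $\EEE(I,I')$ be the event that $I\cup I'$ contains the retained points of two related forms. We call $(I,I')$ \emph{regular} if $I\neq I'$ and $\Prob(\EEE(I,I')\mid b)\leq T^{-c_0/2}$.

\begin{lemma}\label{lem:regular}
Uniformly in regular pairs, $\E(\Psi_I\Psi_{I'}\mid b)=o(1)$.
\end{lemma}
\begin{proof}
It suffices to consider a sequence of data $(T,b,I,I')$ along which $m_I$ and $m_{I'}$ converge. Map $I$ and $I'$ affinely onto two copies of $[0,1]$. Given $b$, the retained points then form a pair of point processes on $[0,1]$.

Their joint factorial moments of order $r$ are the sums in Lemma~\ref{lem:factorial}(i), extended to all tuples of distinct forms. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:factorial}(ii), the additional tuples contribute at most
\[
\E\big((M_I+M_{I'})^r\,\mathbf 1_{\EEE(I,I')}\bigm|b\big)\ll T^{\eps-c_0/4}=o(1).
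\]
So all these moments converge to those of two independent homogeneous Poisson processes. By the method of moments, the pair of processes converges in distribution.

The functional $\Psi$ is invariant under the affine maps, and it is continuous at configurations without multiple points. Moreover $\Psi_I\Psi_{I'}\ll M_IM_{I'}$ is uniformly integrable, since the moments converge. The limit of $\E(\Psi_I\Psi_{I'}\mid b)$ is thus the product of the expectations of $\Psi$ for the two Poisson processes. Given their number, the points of such a process are independent and uniformly distributed. Any $k$ consecutive spacings, divided by their sum, then have the law $\nu_k$. So both expectations vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Two related points in the same cell have distance at most $\ell$, and they cause $\EEE(I,I')$ for $O(N)$ ordered pairs of cells. Two related points in different cells cause it for two such pairs. By Lemma~\ref{lem:collision} and Proposition~\ref{prop:degree},
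\[
\E\sum_{I\neq I'}\Prob\big(\EEE(I,I')\bigm|b\big)\ll N^2T^{-c_0}+NT^\eps\ll N^2T^{-c_0}.
\]
The expected number of pairs that are not regular, including those with $I=I'$, is therefore $O(N^2T^{-c_0/2})$. For each of them $\E(|\Psi_I\Psi_{I'}|\mid b)\ll T^\eps$ by Lemma~\ref{lem:factorial}(ii). Together with Lemma~\ref{lem:regular}, applied to real valued $f$ as we may, this gives $\E(\sum_I\Psi_I)^2=o(N^2)$. In~\eqref{eq:reduction} we now let first $T$, then $L$, and finally $R$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:laplace}]
Let $\beta_\pi$ be the eigenvalue of $\Delta$ if $n\geq3$, and of $\sqrt\Delta$ if $n=2$. Choose $H\asymp T^2$, respectively $H\asymp T$, such that all $\beta_\pi$ lie in $[0,H/4]$. By~\eqref{eq:tail} the expected number of perturbed eigenvalues outside $(-H/2,H/2)$ is $o(N)$. So we may pass to the circle $\R/H\Z$, and it remains to check~\eqref{eq:hyp}.

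If $n\geq3$, then $d-n^2/4-2\geq3/4$, and we can take $\eps_0=1/2$. If $n=2$, take $\eps_0=1/4$. The inequality $\|\beta_\pi-\beta_{\pi'}\|\leq T^{1/4}$ implies $C(\pi,\pi')\ll T^{5/2}$. Hence $H\,C(\pi,\pi')^{1/4}\ll T^{13/8}$, and $13/8<d-\eps_0$.
\end{proof}

\section{The Weyl law at the scale of the mean spacing}\label{sec:weyl}
From now on we consider the points $2V_\pi(z)\in\R/2\pi\Z$. Theorem~\ref{thm:random} applies to them with $\beta_\pi=0$, $u=2$ and $\eps_0=1/2$. Put $N'=|\GGG_T|$, and let $\mu_{T,z}$ be the probability measure that gives mass $1/N'$ to $2V_\pi(z)$ for each $\pi\in\GGG_T$. For a measure $\mu$ on the circle we write $\hat\mu(j)=\int e^{ijx}\,d\mu(x)$.

\subsection{Fourier coefficients}
Put $\psi_{\pi,\pi'}(j)=|\E\,e^{2ij(V_\pi-V_{\pi'})}|$, so that
\begin{equation}\label{eq:pairs}
\E\,|\hat\mu_{T,z}(j)|^2\leq N'^{-2}\sum_{\pi,\pi'\in\GGG_T}\psi_{\pi,\pi'}(j).
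\end{equation}

\begin{lemma}\label{lem:fourier}
\begin{enumerate}[label=(\roman*)]
\item For fixed $j\in\Z$ we have $\E\,|\hat\mu_{T,z}(j)-\hat\rho_z(j)|^2=o(1)$.
\item Uniformly in $j\neq0$ we have $N^{-2}\sum_{(\pi,\pi')\text{ free}}\psi_{\pi,\pi'}(j)\ll j^{-4}$.
\item For $j\neq0$ we have $\E\,|\hat\rho_z(j)|^2\ll j^{-4}$. Almost surely $\rho_z$ has a continuous density $r_z$, and $\E\,\|r_z\|_\infty^2\ll1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Truncate the series defining $V_\pi(z)$ and $\rho_z$ at $p\leq y$. By~\eqref{eq:tail} and the uniform convergence of the series for $\rho_z$, this changes both coefficients in mean square by an amount that tends to $0$ as $y\to\infty$, uniformly in $T$. For the truncated series the difference tends to $0$ for each $z$, by the equidistribution of $(\alpha_\pi(p))_{p\leq y}$.

(ii) If $|j|\geq P$, then $|j|\sigma\gg|j|^{1/3}$. The claim then follows from Proposition~\ref{prop:llt}(ii) with $\xi=(2j\sigma,-2j\sigma)$ and $B=12$.

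Let $|j|<P$. We may assume that $|j|$ is large. Let $\QQQ$ be the set of primes $\leq|j|$, let $q=|\QQQ|$, and put $d_p=|a_\pi(p)-a_{\pi'}(p)|$. The mean of $d_p^2$ under $\mu_p\times\mu_p$ is $2+O(1/p)$. By Lemma~\ref{lem:moment}, all pairs but a proportion $O(q^{-5})=O(j^{-4})$ satisfy
\[
\sum_{p\in\QQQ}d_p^2\geq\tfrac32q,\qquad\sum_{p\in\QQQ}d_p^4\ll q .
\]
For such a pair the Cauchy--Schwarz inequality shows that $d_p\geq1$ for at least $cq$ primes in $\QQQ$, with a constant $c>0$. By~\eqref{eq:char} we get $\psi_{\pi,\pi'}(j)\leq2^{-\kappa cq}\ll j^{-4}$.

(iii) Only $o(N^2)$ pairs of typical forms are not free. So the first bound follows from~(i), (ii) and~\eqref{eq:pairs} as $T\to\infty$. By Minkowski's inequality, $\sum_j|\hat\rho_z(j)|$ then lies in $L^2(\TT)$.
\end{proof}

\begin{proposition}\label{prop:micro}
Fix $M\geq1$ and put $h=M/N$. Then
\[
\limsup_{T\to\infty}\ \E\int_0^{2\pi}h^{-2}\,\big|(\mu_{T,z}-\rho_z)([x,x+h])\big|^2\,dx\ll\frac1M,
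\]
with an implied constant independent of $M$.
\end{proposition}
\begin{proof}
By Parseval's identity the integral equals $(2\pi)^{-1}\sum_j|\hat\mu_{T,z}(j)-\hat\rho_z(j)|^2F(j)$, where
\[
F(j)=\Big(\frac{\sin(jh/2)}{jh/2}\Big)^2\leq1,\qquad\sum_jF(j)=\frac{2\pi}h .
\]
Fix $j_0\geq1$. The terms with $|j|\leq j_0$ have expectation $o(1)$ by Lemma~\ref{lem:fourier}(i). For $|j|>j_0$ we bound the two coefficients separately, and use~\eqref{eq:pairs} for the first one. By Lemma~\ref{lem:fourier}, the measure $\rho_z$ and the free pairs contribute $O(j_0^{-3})$. The pairs with $\pi=\pi'$ contribute $O(1/Nh)=O(1/M)$.

For a related pair, Proposition~\ref{prop:sep} gives $\delta(\pi,\pi')\gg T^{-n^2/4-1/4}\geq T^{3/4-d}$. We split the sum over $j$ at $|j|=T^{d-1/2}$ and use~\eqref{eq:char:pair} beyond this point. This gives
\[
\sum_j\psi_{\pi,\pi'}(j)F(j)\ll T^{d-1/2}+T^{-\kappa/2}h^{-1}\ll NT^{-\kappa/2}.
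\]
There are $O(NT^\eps)$ related pairs, so their total contribution is $o(1)$. Finally we let $j_0\to\infty$.
\end{proof}

\subsection{Unfolding}
We now combine Theorem~\ref{thm:random}, which controls ratios of spacings, with Proposition~\ref{prop:micro}, which controls long sums of them. List the lifts of the points $2V_\pi(z)$, $\pi\in\GGG_T$, as a non-decreasing sequence $(x_j)_{j\in\Z}$. Regard $\rho_z$ as a periodic measure on $\R$, and put $s_j=N'\rho_z([x_j,x_{j+1}])$.

\begin{lemma}\label{lem:span}
Fix $K\geq2$, and put $S_j=s_j+\ldots+s_{j+K-1}$. Then
\[
\limsup_{T\to\infty}\ \E\,\frac1{N'}\sum_{j=1}^{N'}|S_j-K|\ll K^{2/3},
\]
with an implied constant independent of $K$.
\end{lemma}
\begin{proof}
Let $M=K^{2/3}$ and $h=M/N$. Let $\nu(x)$ be the number of indices $j$ with $x_j\in[x,x+h]$, and put
\[
e(x)=h^{-1}\big|\nu(x)-N'\rho_z([x,x+h])\big| .
\]
By Proposition~\ref{prop:micro} we have $\E\int_0^{2\pi}e^2\ll N^2/M$ for large $T$.

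With $a=x_j$ and $a'=x_{j+K}$, the closed interval $[a,a']$ contains at least $K$ points and its interior at most $K$. Thus
\[
h^{-1}\int_{[a,a'-h]}\nu(x)\,dx\leq K\leq h^{-1}\int_{[a-h,a']}\nu(x)\,dx,
\]
where the first interval may be empty. If $\nu(x)$ is replaced by $N'\rho_z([x,x+h])$, each of the two outer expressions differs from $S_j$ by at most $2M\|r_z\|_\infty$. Therefore
$|S_j-K|\leq2M\|r_z\|_\infty+\int_{x_j-h}^{x_{j+K}}e$.
Averaging over $j$, we obtain
\[
\frac1{N'}\sum_{j=1}^{N'}|S_j-K|\leq2M\|r_z\|_\infty+\frac1{N'}\int_0^{2\pi}\big(K+\nu(x)\big)e(x)\,dx .
\]
Here $\nu\leq he+M\|r_z\|_\infty$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:fourier}(iii), the expectation of the right hand side is $\ll M+KM^{-1/2}\ll K^{2/3}$.
\end{proof}

\begin{proposition}\label{prop:exp}
For every $k\geq1$ and $f\in C_c(\R_{\geq0}^k)$,
\[
\lim_{T\to\infty}\E\,\bigg|\frac1{N'}\sum_{j=1}^{N'}f(s_j,\ldots,s_{j+k-1})-\int_{\R_{\geq0}^k}f(s)e^{-s_1-\ldots-s_k}\,ds\bigg|=0 .
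\]
\end{proposition}
\begin{proof}
Fix $K>k$, and choose $j\in\{1,\ldots,N'\}$ uniformly at random, independently of $z$. The length of $[x_j,x_{j+K}]$ has mean $2\pi K/N'=o(1)$. By Lemma~\ref{lem:fourier}(i), $\mu_{T,z}$ converges weakly to $\rho_z$ in probability. For $\tau>0$ the closed set $\{r_z\leq\tau\}$ has $\rho_z$-measure at most $2\pi\tau$. So the probability that $r_z(x_j)\leq\tau$ is at most $2\pi\tau+o(1)$. As $r_z$ is continuous and does not depend on $T$, the ratio of its maximum to its minimum on $[x_j,x_{j+K}]$ tends to $1$ in probability.

Let $v\in\Sigma_K$ be the vector of normalised spacings of $x_j,\ldots,x_{j+K}$. These points are almost surely distinct, by Lemma~\ref{lem:ball}. We have just shown that $s_{j+l-1}=(1+o(1))S_jv_l$ in probability for $1\leq l\leq K$. By Lemma~\ref{lem:span}, outside an event of probability $O(K^{-1/6})+o(1)$ we therefore have
\[
s_{j+l-1}=Kv_l\big(1+O(K^{-1/6})\big)\qquad(1\leq l\leq k).
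\]
Define $f_K\in C(\Sigma_K)$ by $f_K(v)=f(Kv_1,\ldots,Kv_k)$. Since $f$ is continuous with compact support, the upper limit as $T\to\infty$ of the mean of $|f(s_j,\ldots,s_{j+k-1})-f_K(v)|$ tends to $0$ as $K\to\infty$.

Theorem~\ref{thm:random} is not affected by the removal of the $o(N)$ forms that are not typical. So the average of $f_K(v)$ over $j$ tends to $\int f_K\,d\nu_K$ in $L^1(\TT)$. Finally, $\nu_K$ is the law of $K$ independent standard exponential variables divided by their sum. By the law of large numbers, $\int f_K\,d\nu_K$ tends to the integral in the proposition as $K\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:finish}
It remains to pass from the random model to the energy parameter. We give the argument in full, since the Euler product is not known to converge on the line $\Re s=1$ in the sense that we need, and the Ramanujan conjecture is not available.

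\begin{lemma}\label{lem:bohr}
Fix $T$, and let $t$ be uniformly distributed in $[0,U]$. As $U\to\infty$, the random element
\[
\Big(z(t),\ \big(\theta_\pi(t)-nt\log\tfrac t{2\pi e}\big)_{\pi\in\FFF_T}\Big)\in\TT\times(\R/2\pi\Z)^{\FFF_T}
\]
converges in distribution to $\big(z,(2V_\pi(z))_{\pi\in\FFF_T}\big)$.
\end{lemma}
\begin{proof}
The functional equation gives $\Lambda(it,\pi)=\overline{\Lambda(1+it,\pi)}$, and this number is non-zero by~\cite{JS76}. Hence
\[
\theta_\pi(t)=2\sum_{l=1}^n\Im\log\Gamma_\R(1+it+\lambda_{\pi,l})+2\Im\log L(1+it,\pi).
\]
By Stirling's formula, $2\Im\log\Gamma_\R(1+i\tau)=\tau\log(\tau/2\pi e)+O(1/\tau)$ as $\tau\to\infty$. Since $\sum_l\lambda_{\pi,l}=0$, the first term equals $nt\log(t/2\pi e)+O_T(1/t)$.

For $y\geq2$ and $\Re s>1$ write
\[
R_y(s)=\sum_{p>y}\sum_{j\geq1}\frac{a_\pi(p,j)}{jp^{js}}=\sum_m\frac{c_m}{m^s}.
\]
This function extends continuously to $\Re s\geq1$. Let $\varsigma>1$ and $U\geq2$. By Gallagher's lemma~\cite[Theorem~1]{Ga70} and the Cauchy--Schwarz inequality,
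\[
\frac1U\int_0^U|R_y(\varsigma+it)|^2\,dt\ll U\int_0^\infty\Big|\sum_{x<m\leq xe^{1/U}}\frac{c_m}{m^{\varsigma}}\Big|^2\frac{dx}x\leq\sum_m\frac{|c_m|^2}{m^2}\,q_m,
\]
where $q_m$ is the number of prime powers in $[me^{-1/U},me^{1/U}]$. We have
\[
q_m\ll1+\frac{m\log U}{U\log m}.
\]
This is trivial for $m\leq U^4$, and for $m>U^4$ it follows from the Brun--Titchmarsh inequality.

By~\eqref{eq:RS} and the simple pole of $L(s,\pi\times\tilde\pi)$, we have $\sum_{m\leq x}|c_m|^2/m\ll_\pi\log\log x$ for $x\geq10$. So $\sum_m|c_m|^2/(m\log m)$ converges. Fatou's lemma as $\varsigma\to1$, together with~\eqref{eq:LRS}, now gives
\[
\limsup_{U\to\infty}\frac1U\int_0^U|R_y(1+it)|^2\,dt\ll\sum_m\frac{|c_m|^2}{m^2}\ll y^{2\vartheta-1}.
\]
The primes $p\leq y$ contribute $\sum_{p\leq y}V_{\pi,p}$, evaluated at $z(t)$, to $\Im\log L(1+it,\pi)$. This is a continuous function on $\TT$, and $z(t)$ equidistributes in $\TT$ by the Kronecker--Weyl theorem. Letting $y\to\infty$ and using~\eqref{eq:tail}, we obtain the lemma.
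\end{proof}

Fix $T$. The integral in~\eqref{eq:main:weyl} and the sum in~\eqref{eq:main:poisson} are unchanged if the phases and $\rho_t$ are rotated together. They are therefore bounded functions of the element considered in Lemma~\ref{lem:bohr}. Both functions are continuous at every $(z,\mathbf x)$ for which $\rho_z$ has no atoms and the points of $\mathbf x$ are distinct. By Lemma~\ref{lem:fourier}(iii) and Lemma~\ref{lem:ball}, the limit in Lemma~\ref{lem:bohr} has these two properties almost surely. Hence the mean values over $t$ exist, and they equal the expectations obtained by replacing $\theta_\pi(t)$ by $2V_\pi(z)$ and $\rho_t$ by $\rho_z$.

Now let $T\to\infty$. We remove the $o(N)$ forms that are not typical and replace $N$ by $N'$ in front of $\rho_z$. This changes both expectations by $o(1)$. The estimate~\eqref{eq:main:weyl} then follows from Proposition~\ref{prop:micro} by the Cauchy--Schwarz inequality, because $N'hM^{-1/2}\leq\sqrt M$. The limit~\eqref{eq:main:poisson} is Proposition~\ref{prop:exp}. This completes the proof of Theorem~\ref{thm:main}.\qed

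\end{document}
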